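\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mpro}[mthm]{Proposition}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\hs}{\mathfrak{h}}
\newcommand{\ks}{\mathfrak{k}}
\newcommand{\ws}{\mathfrak{w}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Infinite Cubes are the obstruction to unique stationarity on Compact Median Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

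\begin{document}

\begin{abstract}
We study random walks of groups acting minimally on compact median algebras.
We prove that if the algebra contains no infinite cube and has no cubical factor, then every generating measure $\mu$ has exactly one stationary measure on it, and this measure is a $\mu$-boundary.
This extends a theorem of Bader and Taller, who assumed countable intervals, local convexity and metrizability.
We also show that the statement is false without a finiteness assumption, and that ours is the weakest such assumption which is inherited by closed subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{stationary measures} on compact median algebras.
Bader and Taller \cite[Theorem B]{BT23} proved that a minimal action of a countable group on such an algebra, with no cubical factor, has a unique stationary measure and is a boundary in the sense of Furstenberg, provided that the algebra is second countable, is locally open-convex and has countable intervals.
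The last assumption is restrictive: it forces the algebra to be totally disconnected.
Our main result, Theorem~\ref{thm:main}, replaces the three assumptions by the single requirement that the algebra contains no infinite cube.
Theorem~\ref{thm:sharp} shows that this requirement cannot be dropped.

We begin with the structural statement behind these results.
A \emph{cube} is a topological median algebra isomorphic to $\{0,1\}^I$ for some set $I$, and it is \emph{infinite} if $I$ is.
Throughout, $G$ is a second countable topological group.
A \emph{compact $G$-median algebra} is a compact Hausdorff median algebra $M$ with a jointly continuous action of $G$ by automorphisms.
It is \emph{minimal} if it has no proper non-empty closed invariant subalgebra.
A \emph{factor} of $M$ is its image under a continuous equivariant median map to a compact $G$-median algebra.
We say that $M$ \emph{has no cubical factor} if no factor with more than one point is a cube.
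The action is \emph{tame} if no continuous function has an independent sequence of translates; see \S\ref{sec:median}.

\begin{mpro}\label{prop:structure}
Let $M$ be a compact $G$-median algebra.
\begin{enumerate}
\item If $M$ contains no infinite cube, then $M$ is locally convex and the action is tame.
\item If $M$ is locally convex and minimal, then $M\simeq M'\times C$ as a $G$-median algebra, where $C$ is a cube and $M'$ has no cubical factor. Every factor map from $M$ onto a cube factors through the projection to $C$.
\end{enumerate}
\end{mpro}

Part (2) extends the minimal case of \cite[Proposition A]{BT23}, and it shows that for minimal algebras our notion of having no cubical factor is the one used there.
Minimality is needed for (2): a path with three vertices and the trivial action maps onto $\{0,1\}$, but it is not a non-trivial product.

A Borel probability measure $\mu$ on $G$ is \emph{generating} if its support generates a dense subsemigroup.
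Write $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$.
A Radon probability measure $\nu$ on $M$ is \emph{$\mu$-stationary} if $\mu*\nu=\nu$.
In that case $(M,\nu)$ is a \emph{$\mu$-boundary} if, for every $F\in C(M)$, the variance $\Var_{w_n\nu}(F)$ tends to $0$ almost surely.
For metrizable $M$ this is Furstenberg's condition that $w_n\nu$ converges almost surely to a point mass \cite{Fur73}.

\begin{mthm}\label{thm:main}
Let $M$ be a minimal compact $G$-median algebra which contains no infinite cube and has no cubical factor.
Then, for every generating probability measure $\mu$ on $G$, there is exactly one $\mu$-stationary probability measure $\nu$ on $M$, and $(M,\nu)$ is a $\mu$-boundary.
\end{mthm}

An infinite cube is an uncountable subset of the interval spanned by two of its antipodal points, so Theorem~\ref{thm:main} contains \cite[Theorem B]{BT23}.
It also covers every compact median algebra of finite rank.
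Neither local compactness of $G$ nor any regularity of $\mu$ is required.

Uniqueness of stationary measures or of boundary maps was known in several geometric settings.
For finite dimensional CAT(0) cube complexes see \cite{NS13,Fer18,FLM18}, for actions by homeomorphisms on dendrites see \cite[Theorem 8.2]{DM18}, and for boundary maps of isometric actions on median spaces see \cite{MM25,CM26}.
Part (1) of Proposition~\ref{prop:structure} was known in finite rank: local convexity is in \cite[\S12.2]{Bow}, and tameness is due to Megrelishvili \cite{Meg26}, following \cite{GM19} in rank one.
The relation between crossing walls and independent sequences, which we use throughout, appears in \cite{Meg26}.

We deduce Theorem~\ref{thm:main} from a criterion in which infinite cubes are allowed and minimality is weakened.
Call $M$ \emph{convex minimal} if it has no proper non-empty closed invariant convex subset.
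The action is \emph{strongly proximal} if the orbit closure of every probability measure contains a point mass.

\begin{mthm}\label{thm:tame}
Let $M$ be a locally convex compact $G$-median algebra, and assume that the action is tame and convex minimal.
The following are equivalent.
\begin{enumerate}
\item No factor of $M$ with more than one point contains a $G$-invariant cube.
\item For every generating $\mu$, there is exactly one $\mu$-stationary probability measure on $M$, and it is a $\mu$-boundary.
\item The conclusion of \textup{(2)} holds for some generating $\mu$.
\item The action is strongly proximal.
\end{enumerate}
\end{mthm}

When a cubical factor is present, it accounts for all the non-uniqueness.

\begin{mcor}\label{cor:product}
Let $M$ be a minimal, tame, locally convex compact $G$-median algebra, and write $M\simeq M'\times C$ as in Proposition~\ref{prop:structure}.
Let $\mu$ be generating and let $\nu$ be the $\mu$-stationary measure on $M'$.
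Then the $\mu$-stationary measures on $M$ are exactly the products $\nu\otimes\rho$, where $\rho$ is a $G$-invariant probability measure on $C$.
\end{mcor}

One would like to delete the assumption on intervals from \cite[Theorem B]{BT23} and put nothing in its place.
This is impossible, for every countable group and every measure for which Theorem~\ref{thm:main} has any content.
Note that closed subalgebras of $\{0,1\}^G$, with $G$ countable, are second countable and locally open-convex.

\begin{mthm}\label{thm:sharp}
Let $G$ be a countable discrete group.
Assume that there is a minimal, tame, locally convex compact $G$-median algebra with more than one point and with no cubical factor.
Then, for every generating $\mu$, the shift $\{0,1\}^G$ contains a minimal closed invariant subalgebra which has no cubical factor and carries two distinct $\mu$-stationary probability measures.
\end{mthm}

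The free group $F_2$ satisfies the assumption, through its action on the vertices and ends of its Cayley tree.
Since an infinite cube contains a copy of $\{0,1\}^{F_2}$, Theorems~\ref{thm:main} and~\ref{thm:sharp} combine to give the following characterization.

\begin{mcor}\label{cor:characterization}
Fix a generating probability measure $\mu$ on $F_2$.
A compact median algebra $M$ contains no infinite cube if and only if every minimal action of $F_2$ with no cubical factor, on any closed subalgebra of $M$, has a unique $\mu$-stationary probability measure.
\end{mcor}

The boundary property can fail as well, and for all stationary measures at once.

\begin{example}
Let $\Lambda=\langle a,b,c\mid a^2,b^2,c^2\rangle$, let $\overline T$ be the compact median algebra of vertices and ends of its Cayley tree, and put $M=\overline T^{\,\bbZ}$.
Let $G$ be generated by the copies $a_0,b_0,c_0$ of $a,b,c$ acting on coordinate $0$, by the shift $(\tau x)_i=x_{i-1}$, and by the involution $\alpha$ which applies $a$ in every coordinate.
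Every orbit closure contains $(\partial T)^{\bbZ}$, and every point is a median of three points of this set, so $M$ is minimal.
By Lemma~\ref{lem:bridge}, each clopen wall comes from an edge in one coordinate. It is not transverse to the walls of the other edges in that coordinate, so $M$ has no cubical factor by Lemma~\ref{lem:splitting}.

Let $\mu_0$ give mass $1/2$ to $\tau$ and mass $1/8$ to each of $\tau^{-1},a_0,b_0,c_0$.
The measure $\mu=\frac12(\delta_e+\delta_\alpha)*\mu_0$ is generating, and every $\mu$-stationary $\nu$ is $\alpha$-invariant.
If $\hs\subset\overline T$ is a side of the edge inverted by $a$, it follows that $\nu\{x: x_j\in\hs\}=1/2$ for all $j$.
Let $S_n$ be the exponent sum of $\tau$ in $w_n$.
With positive probability $S_n>0$ for all $n\geq1$, and on this event $(w_nx)_0=a^{\epsilon_n}x_{-S_n}$, with $\epsilon_n\in\{0,1\}$ independent of $x$.
Then $w_n\nu\{x:x_0\in\hs\}=1/2$ for all $n$.
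Hence no $\mu$-stationary measure on $M$ is a $\mu$-boundary.
\end{example}

In \cite{BT23} the countability of intervals provides the invariant metrics needed for the relative ergodicity of boundary pairs.
We argue differently.
If some measure cannot be contracted, tameness produces an isometric action on a compact set of functions, and from it an invariant random convex subset of $M$.
Such a subset gives a factor with an invariant cube.
Two limitations should be noted.
We treat random walks only, and do not extend the statements of \cite{BT23} on arbitrary boundary pairs.
We also give no criterion for an individual non-tame action to have a unique stationary measure.

\section{Median Algebras}\label{sec:median}

We collect here the background that we need. General references are \cite{Rol98,Fio20,Bow}.

A \emph{median algebra} is a set $M$ with a symmetric ternary operation $m$ such that $m(x,x,y)=x$ and $m(m(x,y,z),u,v)=m(x,m(y,u,v),m(z,u,v))$.
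The map $m(x,y,\cdot)$ is a median retraction onto the \emph{interval} $[x,y]=\{z:m(x,y,z)=z\}$.
The operations $p\wedge q=m(x,p,q)$ and $p\vee q=m(y,p,q)$ make $[x,y]$ a distributive lattice with least element $x$ and greatest element $y$.
Its lattice median is $m$, and its order intervals are intervals of $M$.

A set is \emph{convex} if it contains the interval between any two of its points.
Preimages of convex sets under median maps are convex, and the union of two convex sets is a subalgebra.
A \emph{half-space} is a non-empty proper convex set $\hs$ whose complement $\hs^*$ is convex, and the pair $\{\hs,\hs^*\}$ is a \emph{wall}.
Two walls are \emph{transverse} if each side of one meets each side of the other.

\begin{lemma}[{\cite[Theorems 2.2 and 2.8]{Rol98}}]\label{lem:helly}
Finitely many pairwise intersecting convex sets have a common point (Helly's theorem).
Two disjoint non-empty convex sets are separated by a wall.
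\end{lemma}

From now on $M$ is a compact Hausdorff median algebra with continuous median.
Closures of convex sets are then convex, and Helly's theorem holds for arbitrary families of closed convex sets.

\begin{lemma}[{\cite[Proposition 2.1 and Lemmata 2.2, 2.6, 2.7]{Fio20}}]\label{lem:gates}
Let $A,B\subset M$ be non-empty, closed and convex.
For every $x\in M$ there is a unique $\pi_A(x)\in A$ which lies in $[x,z]$ for all $z\in A$.
The \emph{gate-projection} $\pi_A$ is a continuous median map.
The composition $\pi_A\pi_B$ is the gate-projection onto $\pi_A(B)$, and $\pi_A\pi_B=\pi_B\pi_A$ if $A\cap B\neq\varnothing$.
\end{lemma}

By its definition, $\pi_A$ maps every convex set that meets $A$ into itself.

\begin{lemma}\label{lem:bridge}
If $A,B\subset M$ are disjoint, non-empty, closed and convex, there are $a\in A$ and $b\in B$ such that $m(a,b,\cdot)$ maps $A$ to $a$ and $B$ to $b$.
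Consequently, a family of walls which separates the points of $M$ contains every clopen wall.
\end{lemma}
\begin{proof}
Take $a\in\pi_A(B)$ and $b=\pi_B(a)$. Then $\pi_A(b)=a$ by Lemma~\ref{lem:gates}, so $a\in[b,z]$ for $z\in A$, and $b\in[a,z]$ for $z\in B$. This is the first assertion.
It follows that a wall which separates $a$ from $b$ separates $A$ from $B$.
Apply this to the two sides of a clopen wall.
\end{proof}

We call $M$ \emph{locally convex} if each point has a basis of convex neighborhoods.
Let $\Fc(M)$ be the set of continuous median maps $M\to[0,1]$.
The next lemma is classical \cite[III.4.13]{vdV93}. We include the proof because our convex neighborhoods are not assumed to be open.

\begin{lemma}\label{lem:urysohn}
If $M$ is locally convex and $A,B\subset M$ are disjoint, non-empty, closed and convex, then some $f\in\Fc(M)$ equals $0$ on $A$ and $1$ on $B$.
\end{lemma}
\begin{proof}
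Take $a,b$ as in Lemma~\ref{lem:bridge}.
Pulling back disjoint convex neighborhoods of $a$ and $b$ by $m(a,b,\cdot)$ gives disjoint convex neighborhoods of $A$ and $B$.
Separate these by a wall and take the closures of its sides.
We get closed convex sets $L\supset A$ and $R\supset B$ with $L\cup R=M$ and $L\cap B=R\cap A=\varnothing$.

Put $L_0=A$, $R_1=B$ and $R_0=L_1=M$.
Apply the construction to $L_s$ and $R_t$ to define $L_r$ and $R_r$ at the midpoint $r$ of consecutive dyadic numbers $s<t$.
Inductively we obtain closed convex sets such that $L_t\cup R_t=M$ for all dyadic $t$, and $L_s\cap R_t=\varnothing$ for $s<t$.
Let $f(x)=\inf\{t:x\in L_t\}$.
For $0<t<1$ we have $\{f\leq t\}=\bigcap_{s>t}L_s$ and $\{f\geq t\}=\bigcap_{s<t}R_s$.
These sets are closed and convex, so $f$ is a continuous median map.
\end{proof}

In particular a locally convex $M$ embeds in a power of $[0,1]$, so it is locally open-convex in the sense of \cite{BT23}.

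Let $s<t$. Two real functions $u,v$ on $M$ are \emph{$(s,t)$-transverse} if the four \emph{quadrants}
\[
\{u<s,\,v<s\},\quad\{u<s,\,v>t\},\quad\{u>t,\,v<s\},\quad\{u>t,\,v>t\}
\]
are non-empty.
A sequence of functions is \emph{transverse} if, for some $s<t$, its terms are pairwise $(s,t)$-transverse.
A sequence $(F_n)$ is \emph{independent} \cite{Ros74} if, for some $s<t$, the set $\bigcap_{i\in I}\{F_i<s\}\cap\bigcap_{j\in J}\{F_j>t\}$ is non-empty for all disjoint finite sets $I,J$.
We write $FG=\{F\circ g:g\in G\}$.

\begin{lemma}\label{lem:tame}
For a locally convex compact $G$-median algebra $M$, the following are equivalent.
\begin{enumerate}
\item The action is tame, that is, no $FG$ with $F\in C(M)$ contains an independent sequence.
\item No $fG$ with $f\in\Fc(M)$ contains a transverse sequence.
\item For every $F\in C(M)$, every sequence in $FG$ has a pointwise convergent subsequence.
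\end{enumerate}
\end{lemma}
\begin{proof}
By Helly's theorem a transverse sequence in $\Fc(M)$ is independent, so (1) implies (2).

Assume (2), and let $(f_n)$ be a sequence in $fG$ with $f\in\Fc(M)$.
Fix $s<t$.
By Ramsey's theorem there is a subsequence along which one and the same quadrant of $(f_i,f_j)$ is empty for all $i<j$.
Along it, no point $x$ has both $f_n(x)<s$ infinitely often and $f_n(x)>t$ infinitely often.
A diagonal argument over rational $s<t$ gives a pointwise convergent subsequence.
The functions satisfying (3) form a closed unital subalgebra of $C(M)$, so (3) follows from Lemma~\ref{lem:urysohn} and the Stone--Weierstrass theorem.

Finally, by compactness, any subsequence of an independent sequence in $C(M)$ is alternately $\leq s$ and $\geq t$ at some point. So (3) implies (1).
\end{proof}

Tameness, minimality and convex minimality all pass to factors.
We will use the following consequence of convex minimality several times.

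\begin{lemma}\label{lem:flip}
Let $M$ be convex minimal and let $A\subsetneq M$ be closed and convex.
Then $A\cap gA=\varnothing$ for some $g\in G$.
In particular, $A$ contains no non-empty invariant set.
\end{lemma}
\begin{proof}
Otherwise the translates of $A$ intersect pairwise, and $\bigcap_g gA$ is a non-empty proper closed invariant convex set.
\end{proof}

\section{Cubes And Proof Of Proposition \ref{prop:structure}}\label{sec:cubes}

\subsection{Algebras without infinite cubes}
An interval of $M$ is a compact topological lattice.
Its order is closed, and monotone nets converge to their supremum or infimum.
By continuity, $\vee$ distributes over arbitrary infima.
The arguments of this subsection have analogues in the theory of compact semilattices, where copies of $\{0,1\}^{\bbN}$ play a similar role \cite{LM83}.

\begin{lemma}\label{lem:irredundant}
Let $(p_i)$ be a sequence in an interval of $M$, and put $d_i=\bigvee_{j\neq i}p_j$.
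If $p_i\not\leq d_i$ for all $i$, then $M$ contains an infinite cube.
\end{lemma}
\begin{proof}
Let $d=\bigvee_jp_j$, so that $d_i\vee d_j=d$ for $i\neq j$.
For $S\subset\bbN$ put $\theta(S)=\bigwedge_{i\in S}d_i$, with $\theta(\varnothing)=d$.
Then $\theta(S\cup S')=\theta(S)\wedge\theta(S')$ and
\[
\theta(S)\vee\theta(S')=\bigwedge_{i\in S,\ j\in S'}(d_i\vee d_j)=\theta(S\cap S'),
\]
so $\theta$ is a median map.
It is injective, because $p_i\leq\theta(S)$ exactly when $i\notin S$.

Let $e_n=\theta(\{i:i>n\})$. Since $p_1\vee\dots\vee p_n\leq e_n\leq d$, the sequence $e_n$ increases to $d$.
If $S_k\to S$ in $\{0,1\}^{\bbN}$ and $z$ is a cluster point of $\theta(S_k)$, then for every $n$
\[
\theta(\{i\in S:i\leq n\})\wedge e_n\ \leq\ z\ \leq\ \theta(\{i\in S:i\leq n\}).
\]
Both bounds converge to $\theta(S)$. Thus $\theta$ is continuous, and its image is an infinite cube.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}(1)]
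Suppose that $M$ is not locally convex, and let $W$ be an open neighborhood of a point $x$ which contains no convex neighborhood of $x$.
By compactness, some $y\notin W$ belongs to all closed convex neighborhoods of $x$.
Work in the lattice $L=[x,y]$.
If $b\in L\setminus\{y\}$, then $[x,b]$ is not a neighborhood of $x$ in $L$, since its preimage under $m(x,y,\cdot)$ is closed and convex and does not contain $y$.

We construct points $p_i\in L$ and open sets $O_i\subset L$ such that, for every $n$,
\[
b_n:=p_1\vee\dots\vee p_n\neq y,\qquad \overline{O_n}\cap[p_n,y]=\varnothing,\qquad \bigvee_{j\leq n,\ j\neq i}p_j\in O_i\quad(i\leq n).
\]
Start with $b_0=x$.
Given the first $n$ terms, there are points $p_{n+1}\not\leq b_n$ arbitrarily close to $x$.
Take one so close that $b_n\vee p_{n+1}\neq y$ and that the last condition persists for $i\leq n$.
Since $b_n\notin[p_{n+1},y]$, we may take for $O_{n+1}$ a neighborhood of $b_n$ whose closure misses $[p_{n+1},y]$.
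In the limit, $\bigvee_{j\neq i}p_j\in\overline{O_i}$ for every $i$.
So Lemma~\ref{lem:irredundant} gives an infinite cube, a contradiction.

Now suppose that $f_1,f_2,\ldots\in\Fc(M)$ are pairwise $(s,t)$-transverse.
By Helly's theorem there are points
\[
x\in\bigcap_j\{f_j\leq s\},\qquad y\in\bigcap_j\{f_j\geq t\},\qquad z_i\in\{f_i\geq t\}\cap\bigcap_{j\neq i}\{f_j\leq s\}.
\]
Put $p_i=m(x,y,z_i)$. Then $f_i(p_i)\geq t$, and $f_i(p_j)\leq s$ for $j\neq i$.
Since $f_i(x)<f_i(y)$, the restriction of $f_i$ to $[x,y]$ is a continuous lattice homomorphism, so $f_i(\bigvee_{j\neq i}p_j)\leq s$.
Again Lemma~\ref{lem:irredundant} gives an infinite cube.
Hence $\Fc(M)$ contains no transverse sequence, and the action is tame by Lemma~\ref{lem:tame}.
\end{proof}

\subsection{The maximal cubical factor}
As in \cite[\S3]{BT23}, let $\Wc$ be the set of clopen walls of $M$ which are transverse to all other walls.

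\begin{lemma}\label{lem:splitting}
Let $M$ be minimal.
If $p:M\to C'$ is a factor map onto a cube, then the preimages of the coordinate walls of $C'$ belong to $\Wc$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:bridge}, $G$ permutes the coordinate walls of $C'$.
So their preimages form an invariant family $\Vc$ of pairwise transverse clopen walls.
For $\ws=\{\hs,\hs^*\}\in\Vc$ consider the closed subalgebra
\[
N_{\ws}=\{x\in M:\ \pi_{\hs}\pi_{\hs^*}(x)=\pi_{\hs}(x)\ \text{ and }\ \pi_{\hs^*}\pi_{\hs}(x)=\pi_{\hs^*}(x)\}.
\]
By Lemma~\ref{lem:gates}, it contains the image of $\pi_{\hs}\pi_{\hs^*}$, and it is preserved by the gate-projections onto the sides of the other walls in $\Vc$.
Applying finitely many of the maps $\pi_{\hs}\pi_{\hs^*}$ in succession, we see that the $N_{\ws}$ have the finite intersection property.
Their intersection is a non-empty closed invariant subalgebra, so $N_{\ws}=M$ for all $\ws\in\Vc$.
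In particular $\pi_{\hs}(\hs^*)=\hs$ for each side $\hs$ of $\ws$.

If another wall were not transverse to $\ws$, it would have a side $\ks\subsetneq\hs$, for some side $\hs$ of $\ws$.
Then $\ks^*$ meets $\hs$ and contains $\hs^*$, so $\hs=\pi_{\hs}(\hs^*)\subset\ks^*$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:structure}(2)]
The walls in $\Wc$ define an equivariant continuous median map $q$ from $M$ to a cube $C\simeq\{0,1\}^{\Wc}$. It is onto by Helly's theorem.
For $c\in C$ let $\pi_c$ be the gate-projection onto $q^{-1}(c)$.
We claim that $\pi_c\pi_{c'}=\pi_c$ for all $c,c'\in C$.

Suppose that $\pi_c(x)\neq\pi_c\pi_{c'}(x)$.
Take $f\in\Fc(M)$ with the values $0$ and $1$ at these two points, and let $\ks$ be one of the closed half-spaces $\{f\leq1/2\}$, $\{f\geq1/2\}$ that contains $x$.
It contains exactly one of the two points, so its wall cuts a fiber of $q$ and is not in $\Wc$.
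This wall is therefore transverse to all walls in $\Wc$, and by Helly's theorem $\ks$ meets every fiber of $q$.
But then $\pi_c$ and $\pi_{c'}$ preserve $\ks$, so $\ks$ contains both points. This proves the claim.

It follows that all the maps $\pi_c$ induce the same equivalence relation on $M$, which is therefore $G$-invariant.
Fix $c_0\in C$ and give $M'=q^{-1}(c_0)$ the quotient action defined by $\pi_{c_0}$.
By the claim, $(\pi_{c_0},q):M\to M'\times C$ is an isomorphism, with inverse $(z,c)\mapsto\pi_c(z)$.
By Lemma~\ref{lem:splitting}, every factor map from $M$ onto a cube is constant on the fibers of $q$.
Applied to maps which factor through $\pi_{c_0}$, this also shows that $M'$ has no cubical factor.
\end{proof}

\section{Invariant Random Convex Sets}\label{sec:random}

In this section $G$ is countable and $M$ is a locally convex, convex minimal compact $G$-median algebra. Tameness is not assumed.
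For second countable $M$, the first lemma also follows from the work of Bader and Taller on balanced measures \cite{BT21}.

\begin{lemma}\label{lem:invariant}
If $M$ carries an invariant probability measure $\eta$, then $M$ contains an invariant cube.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flip}, proper closed convex sets have measure at most $1/2$.
Let $f\in\Fc(M)$ be non-constant, with extreme values $\alpha<\beta$.
For $\alpha<t<\beta$ the sets $\{f\leq t\}$ and $\{f\geq t\}$ cover $M$, so both have measure $1/2$.
Hence $\eta\{f=\alpha\}=\eta\{f=\beta\}=1/2$.

Let $Q$ be the smallest closed subalgebra containing $\supp\eta$.
It is invariant, and it lies in every closed subalgebra of full measure.
In particular $Q\subset\{f=\alpha\}\cup\{f=\beta\}$.
Thus the points of $Q$ are separated by clopen walls of $Q$ whose sides have measure $1/2$.
If $\hs\subset\ks$ are sides of two such walls, then $\hs\cup(Q\setminus\ks)$ is a closed subalgebra of full measure, so $\hs=\ks$.
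Distinct walls of this family are therefore transverse, and Helly's theorem shows that they identify $Q$ with a cube.
\end{proof}

The next statement is a median analogue of the geometric density of invariant random subgroups \cite{DGLL15}.

\begin{proposition}\label{prop:random}
Assume that $M$ satisfies condition \textup{(1)} of Theorem~\ref{thm:tame}.
Let $G$ act on a probability space $(\Omega,\lambda)$ preserving $\lambda$.
Let $(C_\omega)_{\omega\in\Omega}$ be non-empty closed convex subsets of $M$ such that $C_{g\omega}=gC_\omega$ and such that $\omega\mapsto\max_{C_\omega}f$ is measurable for every $f\in\Fc(M)$.
Then, for every closed convex $A\subsetneq M$, almost every $C_\omega$ is not contained in $A$.
\end{proposition}
\begin{proof}
Choose $f\in\Fc(M)$ which vanishes on $A$ and takes the value $1$.
It is enough to show that the set of $\omega$ with $f|_{C_\omega}=0$ is null. Suppose that it is not.
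Define $q:M\to[0,1]^G$ by $q(x)(g)=f(g^{-1}x)$.
Then $N=q(M)$ is a locally convex, convex minimal factor of $M$ with more than one point.

Let $\pi_\omega$ be the gate-projection onto $C_\omega$.
For $u\in\Fc(M)$ and $x\in M$, the number $u(\pi_\omega x)$ belongs to $u(C_\omega)$ and lies between $u(x)$ and each element of $u(C_\omega)$. Hence
\begin{equation}\label{eq:clamp}
u(\pi_\omega x)=m\big(\min\nolimits_{C_\omega}u,\ u(x),\ \max\nolimits_{C_\omega}u\big).
\end{equation}
Let $\omega_1,\omega_2,\dots$ be independent with law $\lambda$.
By \eqref{eq:clamp}, $u(\pi_{\omega_1}\cdots\pi_{\omega_n}x)$ is obtained from $u(x)$ by composing $n$ self-maps of $[0,1]$, the $i$-th of which depends only on $u$ and, measurably, on $\omega_i$.
For $u\in fG$, the invariance of $\lambda$ shows that almost surely $u$ vanishes on some $C_{\omega_i}$.
The $i$-th map is then constant, so for $n\geq i$ the composition depends neither on $n$ nor on $x$.

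Consequently $q(\pi_{\omega_1}\cdots\pi_{\omega_n}x)$ converges almost surely to a point $y(\omega_1,\omega_2,\dots)\in N$ which does not depend on $x$.
Since $\pi_{g\omega}=g\pi_\omega g^{-1}$, we have $y(g\omega_1,g\omega_2,\dots)=g\,y(\omega_1,\omega_2,\dots)$.
So the law of $y$ is an invariant probability measure on $N$.
By Lemma~\ref{lem:invariant}, $N$ contains an invariant cube, contrary to our assumption.
\end{proof}

\section{Tameness And Contraction}\label{sec:contraction}

In this section $M$ is a tame, locally convex compact $G$-median algebra.
Given a probability measure $\nu$ on $M$, we say that $u,v\in L^1(\nu)$ are \emph{$(s,t)$-transverse modulo $\nu$} if their four quadrants have positive measure.
For each quadrant, having positive measure is an open condition on $(u,v)\in L^1(\nu)^2$.

\begin{lemma}\label{lem:local}
Let $f\in\Fc(M)$, and let $K$ be the closure of $fG$ in $L^1(\nu)$.
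Then $K$ is compact.
For every $u\in K$ and $s<t$, some neighborhood of $u$ in $K$ contains no element which is $(s,t)$-transverse to $u$ modulo $\nu$.
\end{lemma}
\begin{proof}
Compactness follows from Lemma~\ref{lem:tame}(3) and dominated convergence.
For $v\in K$ let $T(v)$ be the open set of elements of $K$ which are $(s,t)$-transverse to $v$ modulo $\nu$.
Suppose that $u\in\overline{T(u)}$.
If $f_1,\dots,f_n\in T(u)$, then $\bigcap_iT(f_i)$ is an open neighborhood of $u$.
Its intersection with $T(u)$ is open and non-empty, so it contains some $f_{n+1}\in fG$.
This builds a transverse sequence in $fG$, contradicting tameness.
\end{proof}

\begin{proposition}\label{prop:contraction}
Assume that $M$ is convex minimal and satisfies condition \textup{(1)} of Theorem~\ref{thm:tame}.
Then $\inf_{g\in G}\eta(gA)=0$ for every probability measure $\eta$ on $M$ and every closed convex $A\subsetneq M$.
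\end{proposition}
\begin{proof}
The hypotheses pass to a countable dense subgroup, because a closed subset of $M$, or a closed equivalence relation on $M$, which is invariant under this subgroup is $G$-invariant.
So we may assume that $G$ is countable and discrete.
Fix a probability measure $\mu_0$ on $G$ with full support.

Suppose that $\eta(gA)\geq\delta>0$ for all $g$.
The probability measures with this property form a compact convex invariant set, so one of them, say $\nu$, is $\mu_0$-stationary.
As $g\nu\leq\nu/\mu_0(g)$, the measure $\nu$ is quasi-invariant.
Choose $f\in\Fc(M)$ which equals $1$ on $A$ and takes the value $0$, and let $K\subset L^1(\nu)$ be as in Lemma~\ref{lem:local}.
The group acts on $K$ by the homeomorphisms $u\mapsto u\circ g^{-1}$.

\smallskip
\emph{Step 1: a compact invariant set of functions with a common non-degenerate law.}
For $\psi\in C([0,1])$ the function $J_\psi(u)=\int\psi\circ u\,d\nu$ is continuous on $K$, and stationarity gives
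\[
J_\psi(u)=\sum_g\mu_0(g)J_\psi(u\circ g).
\]
Hence, on any compact invariant subset of $K$, the set where $J_\psi$ attains its minimum is invariant.
Let $\Omega$ be a minimal non-empty compact invariant subset of the set where $\int u\,d\nu$ attains its minimum on $K$.
Every $J_\psi$ is constant on $\Omega$, so all $u\in\Omega$ have the same law $\rho=u_*\nu$.

The inequality $\nu\{u=1\}\geq\delta$ holds on $fG$ and passes to limits, so $\rho(\{1\})\geq\delta$.
By Lemma~\ref{lem:flip}, the invariant set $\supp\nu$ is not contained in $\{f=1\}$.
So the mean of $\rho$ is at most $\int f\,d\nu<1$.
Therefore $\rho$ is not a point mass.

\smallskip
\emph{Step 2: $\Omega$ carries an invariant probability measure.}
Consider the invariant metric
\[
D(u,v)=\sup_{g\in G}\|u\circ g-v\circ g\|_{L^1(\nu)}
\]
on $\Omega$. We claim that it induces the $L^1$ topology.
Let $u_n\to u$ in $\Omega$, and fix $0\leq s<t\leq1$.
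For large $n$, one of the sets $\{u<s,u_n>t\}$ and $\{u>t,u_n<s\}$ is null.
This is clear if $\rho([0,s))=0$ or $\rho((t,1])=0$.
Otherwise the other two quadrants have positive measure for large $n$, and it follows from Lemma~\ref{lem:local}.

Fix such an $n$ and any $g\in G$.
By quasi-invariance we can name the two functions $u\circ g$, $u_n\circ g$ as $v,v'$, in some order, so that $\{v<s,v'>t\}$ is null.
For $r\in[s,t]$ we get
\[
\nu\{v\leq r<v'\}\leq\nu\{s\leq v\leq r\}+\nu\{r<v'\leq t\}=\rho([s,t]).
\]
Since $v$ and $v'$ have the same law, $\{v'\leq r<v\}$ has the same measure as $\{v\leq r<v'\}$.
Thus the symmetric difference of $\{u\circ g>r\}$ and $\{u_n\circ g>r\}$ has measure at most $2\rho([s,t])$.
Apply this to the $k$ intervals $[s,t]=[\frac{j-1}k,\frac jk]$ and integrate over $r\in[0,1]$.
For large $n$ we obtain
\[
D(u,u_n)\leq\frac2k\sum_{j=1}^k\rho\big([\tfrac{j-1}k,\tfrac jk]\big)\leq\frac4k,
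\]
which proves the claim.
So $G$ acts by isometries on the compact metric space $(\Omega,D)$, and therefore preserves a probability measure $\lambda$ on it.

\smallskip
\emph{Step 3: the contradiction.}
Choose $0<s<t<1$ with $\rho([0,s))>0$ and $\rho((t,1])>0$.
For $u\in\Omega$, let $C_u^-$ and $C_u^+$ be the closed convex hulls of the supports of the restrictions of $\nu$ to $\{u<s\}$ and to $\{u>t\}$.
These sets are non-empty, and they are equivariant in $u$ by quasi-invariance.
For $f'\in\Fc(M)$ we have $\max_{C_u^+}f'>r$ if and only if $\nu\{u>t,f'>r\}>0$.
This is an open condition on $u$, and the same holds for $C_u^-$.
Hence Proposition~\ref{prop:random} applies to both families.

The sets $\{v\geq s\}$ and $\{v\leq t\}$, for $v\in fG$, are countably many proper closed convex sets.
So there is $u\in\Omega$ such that none of them contains $C_u^-$ or $C_u^+$.
This says that every element of $fG$ is $(s,t)$-transverse to $u$ modulo $\nu$.
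As $u$ is in the closure of $fG$, this contradicts Lemma~\ref{lem:local}.
\end{proof}

\section{Proof Of Theorems \ref{thm:main}, \ref{thm:tame} And \ref{thm:sharp}}\label{sec:proofs}

For a probability measure $\mu$ on $G$, put $\sigma_n=\frac1n\sum_{j=1}^n\mu^{*j}$.
On a compact $G$-space, the operator $\eta\mapsto\mu*\eta$ is weak-$*$ continuous.
Hence, for any probability measures $\eta_n$, every accumulation point of $\sigma_n*\eta_n$ is $\mu$-stationary.
In particular, every non-empty compact convex invariant set of probability measures contains a stationary one.

\subsection{Proof of Theorem \ref{thm:tame}: The boundary property}
Assume condition (1). Let $\mu$ be generating and let $\nu$ be any $\mu$-stationary measure.
We show that $(M,\nu)$ is a $\mu$-boundary.

We start with a classical martingale estimate, used in this way by Guivarc'h and Raugi \cite{GR85}.
For $F\in C(M)$ the sequence $Y_n=w_n\nu(F)$ is a bounded martingale. So for every $k\geq1$
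\[
\sum_n\bbE\int\big(w_ng\nu(F)-w_n\nu(F)\big)^2\,d\mu^{*k}(g)=\sum_n\big(\bbE Y_{n+k}^2-\bbE Y_n^2\big)\leq k\|F\|_\infty^2.
\]
Fix $f\in\Fc(M)$, put $f_n=f\circ w_n$, and apply this to all powers of $f$.
For almost every sample path we obtain a probability measure $\rho$ on $f(M)$ and a set $E\subset G$, of full $\mu^{*k}$-measure for every $k$, such that
\[
(f_n)_*\nu\to\rho\qquad\text{and}\qquad(f_n)_*(g\nu)\to\rho\quad\text{for all }g\in E.
\]
Since $\mu$ is generating, $E$ is dense in $G$.

Suppose that $\rho$ is not a point mass.
Choose $s<t$ and $\delta>0$ with $\rho([0,s))>\delta$ and $\rho((t,1])>\delta$.
Fix $i$, and let $V$ be either $\{f_i<s\}$ or $\{f_i>t\}$.
This is a non-empty open set with convex complement.
The set $\{g:g\nu(V)>1-\delta\}$ is open, and it is non-empty by Proposition~\ref{prop:contraction}.
So it contains some $g\in E$.
For large $n$, both $\{f_n<s\}$ and $\{f_n>t\}$ have $g\nu$-measure greater than $\delta$, and therefore meet $V$.
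Thus each $f_i$ is $(s,t)$-transverse to $f_n$ for all large $n$.
Then $(f_n)$ has a transverse subsequence, contradicting tameness.

We conclude that $\Var_{w_n\nu}(f)\to0$ almost surely, for every $f\in\Fc(M)$.
The functions in $C(M)$ with this property form a closed unital subalgebra.
By Lemma~\ref{lem:urysohn} and the Stone--Weierstrass theorem, it is all of $C(M)$.

\subsection{Proof of Theorem \ref{thm:tame}: Uniqueness and the remaining implications}
Still assuming (1), let $\nu_1,\nu_2$ be $\mu$-stationary and put $\nu=(\nu_1+\nu_2)/2$.
For $F\in C(M)$ we have
\[
|\nu_1(F)-\nu_2(F)|\leq\bbE\,|w_n\nu_1(F)-w_n\nu_2(F)|\leq2\,\bbE\big[\Var_{w_n\nu}(F)^{1/2}\big]\longrightarrow0.
\]
So (1) implies (2).
Also (2) implies (3), since a countable dense subgroup carries a generating measure.

Assume (3), with stationary measure $\nu$, and let $\eta$ be a probability measure on $M$.
The closed convex hull of $G\eta$ contains a stationary measure, so it contains $\overline{G\nu}$.
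By the boundary property and compactness, $\overline{G\nu}$ contains a point mass.
This is an extreme point of the hull, so it belongs to $\overline{G\eta}$ by Milman's theorem. Thus (4) holds.

Finally assume (4), and let $Q$ be an invariant cube in a factor $N$ of $M$.
The uniform measure on $Q$ is invariant, because $G$ permutes the coordinate walls of $Q$.
Strong proximality passes to $N$, so $Q$ is a point.
As $N$ is convex minimal, $N=Q$. Thus (1) holds. \qed

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:product}}
A minimal algebra is convex minimal, and its factors are minimal.
So for minimal $M$, condition (1) of Theorem~\ref{thm:tame} says exactly that $M$ has no cubical factor.
Theorem~\ref{thm:main} now follows from Proposition~\ref{prop:structure}(1) and Theorem~\ref{thm:tame}.

In the setting of Corollary~\ref{cor:product}, Theorem~\ref{thm:tame} applies to $M'$.
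By tameness each coordinate wall of $C$ has a finite orbit, so $C$ is an inverse limit of finite $G$-sets.
On a finite $G$-set stationary measures are invariant, by the maximum principle. The same is therefore true on $C$.
Let $\theta$ be stationary on $M'\times C$. Its marginals are $\nu$ and an invariant measure $\rho$.
For $F\in C(M')$ and a continuous function $F'$ on $C$,
\[
|w_n\theta(F\otimes F')-w_n\nu(F)\,\rho(F')|\leq\|F'\|_\infty\Var_{w_n\nu}(F)^{1/2}.
\]
Taking expectations and letting $n\to\infty$ gives $\theta=\nu\otimes\rho$.
Conversely, every such product is stationary. \qed

\subsection{Proof of Theorem \ref{thm:sharp}: Disjoint small half-spaces}
The construction is modelled on Oxtoby's minimal system with more than one invariant measure \cite{Oxt52}.
Let $M$ be the algebra given in the hypothesis, and let $\check\mu$ be the image of $\mu$ under inversion.
By Theorem~\ref{thm:tame}, $M$ has a unique $\mu$-stationary measure $\nu$ and a unique $\check\mu$-stationary measure $\check\nu$, and both are boundaries.
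As $G$ is countable, for every $g$ there is a constant $c_g$ with $g\nu\leq c_g\nu$.
Both measures have invariant support, so by Lemma~\ref{lem:flip} they are positive on open half-spaces.

Fix $f\in\Fc(M)$ taking the values $0$ and $1$.
In this subsection transverse means $(1/3,2/3)$-transverse.
For $u\in fG$ put
\[
\hs_u=\{u>2/3\},\qquad H_u=\{u\geq1/3\},
\]
and call $u$ \emph{$\epsilon$-small} if $\nu(H_u)<\epsilon$.
For a finite set $T\subset fG$, let $\Sc_T$ be the set of $u\in fG$ which are transverse to all members of $T$.
Let $X_T$ be the Borel set of those $x\in M$ such that, for every $\epsilon>0$, we have $x\in\hs_u$ for some $\epsilon$-small $u\in\Sc_T$.

\begin{lemma}\label{lem:small}
We have $\nu(X_\varnothing)>0$.
\end{lemma}
\begin{proof}
Every $\check\mu$-stationary measure $\theta$ on $M\times M$ is carried by the diagonal.
Indeed, both its marginals equal $\check\nu$. So, with $\check w_n$ denoting the $\check\mu$-walk, for $F\in C(M)$ we have
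\[
\int(F(x)-F(y))^2\,d\theta\leq4\,\bbE\Var_{\check w_n\check\nu}(F)\longrightarrow0.
\]
Let $V=\{f\leq1/6\}$, so that $\check\nu(V)>0$.
The closed set $H_f\times V$ misses the diagonal. Hence, with $\check\sigma_n$ the image of $\sigma_n$ under inversion,
\[
\int\nu(gH_f)\,\check\nu(gV)\,d\sigma_n(g)=\big(\check\sigma_n*(\nu\otimes\check\nu)\big)(H_f\times V)\longrightarrow0.
\]
On the other hand, $\int\check\nu(gV)\,d\sigma_n(g)=\check\nu(V)$ by stationarity.
It follows that, for every $\epsilon>0$,
\[
\liminf_n\sigma_n\{g:\nu(gH_f)<\epsilon\}\geq\check\nu(V).
\]
Let $X(\epsilon)$ be the union of the $\hs_u$ over all $\epsilon$-small $u$.
If $\nu(gH_f)<\epsilon$, then $g\hs_f\subset X(\epsilon)$, and so $g\nu(X(\epsilon))\geq\nu(\hs_f)$.
Integrating against $\sigma_n$ gives $\nu(X(\epsilon))\geq\nu(\hs_f)\check\nu(V)$.
The sets $X(\epsilon)$ decrease to $X_\varnothing$ as $\epsilon\to0$.
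\end{proof}

\begin{lemma}\label{lem:laminar}
There are a set $\Sc\subset fG$ and a Borel set $X\subset M$, with $\nu(X)>9/10$, having the following property.
Let $\Vc\subset\Sc$ be finite, let $x\in X\setminus\bigcup_{v\in\Vc}H_v$ and let $\epsilon>0$.
Then there is an $\epsilon$-small $u\in\Sc$ such that $x\in\hs_u$ and $\hs_u\cap\hs_v=\varnothing$ for all $v\in\Vc$.
\end{lemma}
\begin{proof}
Start with $T=\varnothing$, and enlarge $T$ by an element $v\in\Sc_T$ as long as this can be done with $\nu(X_{T\cup\{v\}})>0$.
The members of $T$ are pairwise transverse, so by tameness the process stops.
Using Lemma~\ref{lem:small}, we obtain a finite $T$ such that
\begin{equation}\label{eq:maximal}
\nu(X_T)>0\qquad\text{and}\qquad\nu(X_{T\cup\{v\}})=0\quad\text{for all }v\in\Sc_T.
\end{equation}
Replacing $T$ by $T\circ g^{-1}$ replaces $X_T$ by $gX_T$ and preserves \eqref{eq:maximal}.

We claim that some translate of $X_T$ has measure greater than $9/10$.
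Put $p_n=w_n\nu(X_T)$, so that $\bbE p_n=\nu(X_T)>0$.
For every $F\in C(M)$,
\[
\bbE[p_n(1-p_n)]\leq2\,\bbE\Var_{w_n\nu}(F)+2\|F-1_{X_T}\|_{L^2(\nu)}^2.
\]
Hence $\bbE[p_n(1-p_n)]\to0$, and $p_n$ cannot always be at most $9/10$.
So we may assume that $\nu(X_T)>9/10$.

Put $\Sc=\Sc_T$ and $X=X_T\setminus\bigcup_{v\in\Sc}X_{T\cup\{v\}}$.
Let $x$ and $\Vc$ be as in the statement.
There are arbitrarily small $u\in\Sc$ with $x\in\hs_u$.
If $u$ is small enough, then it is transverse to no $v\in\Vc$, because $x\notin X_{T\cup\{v\}}$.
Now $\hs_u\cap H_v^*$ contains $x$, and $H_u^*$ meets both $\hs_v$ and $H_v^*$ as soon as $\nu(H_u)<\min(\nu(\hs_v),\nu(H_v^*))$.
So the empty quadrant is $\hs_u\cap\hs_v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}: The construction}
We choose inductively finite sets $\Vc_n\subset\Sc$ and points $x_n\in M$, for $n\geq1$, such that
\begin{enumerate}
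\item[(i)] $\sum_{v\in\Vc_n}\nu(H_v)<2^{-n}/10$;
\item[(ii)] $\hs_u\cap\hs_v=\varnothing$ whenever $u\in\Vc_n$, $v\in\Vc_k$ and $k<n$;
\item[(iii)] $(\sigma_n*\delta_{x_n})\big(\bigcup_{v\in\Vc_n}\hs_v\big)>2/3$.
\end{enumerate}
Given the earlier choices, the set $Y=X\setminus\bigcup_{k<n}\bigcup_{v\in\Vc_k}H_v$ has measure greater than $4/5$.
By stationarity $\int(\sigma_n*\delta_x)(Y)\,d\nu(x)=\nu(Y)$, so $(\sigma_n*\delta_{x_n})(Y)>2/3$ for some $x_n$.
This measure is atomic, so a finite subset of $Y$ already has mass greater than $2/3$.
Applying Lemma~\ref{lem:laminar} to each point of this subset, with $\epsilon$ small enough, gives $\Vc_n$.

For $i\in\{0,1\}$ let $O_i$ be the union of the $\hs_v$ with $v\in\Vc_n$ and $n\equiv i\pmod2$.
By (ii), $O_0$ and $O_1$ are disjoint. Hence the invariant set
\[
Z=\big\{(x,y)\in M\times\{0,1\}^G:\ y(g)=i\text{ whenever }g^{-1}x\in O_i\big\}
\]
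is non-empty.
It is an intersection of sets of the form $\{g^{-1}x\notin\hs_v\}\cup\{y(g)=i\}$, each of which is a union of two closed convex sets.
So $Z$ is a closed subalgebra.
Let $\widetilde M\subset Z$ be a minimal closed invariant subalgebra.
It projects onto $M$, since $M$ is minimal.
Its projection $N$ to $\{0,1\}^G$ is minimal, and we claim that $N$ is the required algebra.

Let $U=\{y\in N:y(e)=1\}$, and choose $y_n$ with $(x_n,y_n)\in\widetilde M$.
By (iii), $(\sigma_n*\delta_{y_n})(U)$ is greater than $2/3$ for odd $n$ and less than $1/3$ for even $n$.
Since $U$ is clopen, accumulation points along the odd and along the even integers are distinct $\mu$-stationary measures on $N$.

Suppose finally that $N$ has a cubical factor.
By Lemma~\ref{lem:splitting}, some clopen wall of $N$ is transverse to all other walls.
By Lemma~\ref{lem:bridge} it is a coordinate wall, and after a translation we may assume that it is $\{U,U^*\}$.
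Let $v\in\Vc_n$ with $n$ odd.
By Lemma~\ref{lem:flip} there is $g\in G$ with $\hs_v\cup g\hs_v=M$.
For $(x,y)\in\widetilde M$ it follows that $y\in U$ if $x\in\hs_v$, and that $y\in gU$ if $x\notin\hs_v$.
Thus $U\cup gU=N$, so the walls of $U$ and $gU$ are not transverse. This forces $gU=U^*$.
Therefore, for $(x,y)\in\widetilde M$, we have $x\in\hs_v$ if and only if $y\in U$.
Taking $v\in\Vc_1$ and $v'\in\Vc_3$, we get $\hs_v=\hs_{v'}$, which contradicts (ii). \qed

\end{document}
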